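# Minimal single ended Makanin–Razborov diagrams: a short proof of uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sela associated Makanin–Razborov diagrams with arbitrary sets of tuples in a free group, and stated that a single ended diagram of minimal complexity is unique. We give a short proof of uniqueness that uses no test sequences, formal solutions or countable resolutions. The statement needs two corrections, and we show by examples that both are necessary.

Solution sets of equations over a free group were described by Makanin [Ma] and Razborov [Ra], and later, in terms of limit groups and towers, by Kharlampovich–Myasnikov [KM] and Sela [Se1],[Se2]. In [Se4] Sela covers an arbitrary set of tuples by finitely many resolutions, and defines the complexity of a single ended cover. His main theorem (theorem 1.16 there) says that the trimmed completions in two covers of least complexity are isomorphic in pairs, level by level.

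His argument builds countable resolutions with weak test sequences [Se5], uses formal solutions to map one completion into a framed closure of another, and analyzes this map by the methods of [Se3]. We instead localize at an ultrafilter and map both competing towers into a third one. A single proposition on maps between towers then gives local uniqueness, and compactness gives the rest. Apart from basic properties of limit groups, the only deep input is the shortening theorem.

Theorem 1.16 of [Se4] is false as printed, so we prove a corrected form, theorem 1.5 below. There are two corrections.

1. The isomorphisms need not respect levels or QH vertex groups, and they may exist only after passing to closures (example 5.2). The floors do match after one tower structure is modified, as it is in the proof of lemma 1.10 of [Se4].
2. The induction in [Se4] assumes that isomorphic towers cover the same tuples. With Sela's count of towers, we prove uniqueness under this assumption, and example 5.3 shows that it can fail otherwise. If isomorphic towers are counted once, uniqueness holds unconditionally.

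We also fix one point of interpretation. Definition 1.15 of [Se4] asks that each resolution have a weak test sequence in the given set. We minimize over all covers, as is done in the proof of theorem 2.2 of [Se4]. We do not prove that a minimal cover has weak test sequences, only that its towers have faithful limits (theorem 4.1).

The first section states the theorem. The second recalls Sela's completion [Se2] in the form we need. The third studies maps between towers. The ideas of following a surviving surface and of exchanging parallel subsurfaces are Sela's ([Se3], §1), and lemma 3.3 is standard (cf. [Se3],[Pe]). The fourth section proves the theorem, and the last contains the examples.

## §1. Towers and diagrams for a set of tuples

Fix a non-abelian f.g. free group $F$. Homomorphisms between groups that contain $F$ are the identity on $F$.

We use the following facts from [Se1] (see also [BF]). F.g. subgroups of ultrapowers of $F$ are limit groups. Limit groups are finitely presented and torsion-free, and their maximal abelian subgroups are f.g. and malnormal. Hence commutation of non-trivial elements is transitive, and roots are unique. Chains of proper epimorphisms of limit groups are finite.

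Surfaces are compact and connected, with non-empty boundary, unless stated otherwise. The *size* of $\Sigma$ is the pair $(-\chi(\Sigma),\text{genus})$, ordered lexicographically. We call $\Sigma$ *exceptional* if $\chi(\Sigma)=-1$ and $\Sigma$ is not a punctured torus. A homomorphism *pinches* $\Sigma$ if it kills a simple closed curve that does not bound a disc.

**Definition 1.1.** Let $X_H$ be an aspherical complex with fundamental group $H$. A *floor* over $H$ is a group of one of three kinds.

1. A *surface floor* $H^\Sigma=\pi_1(X_H\cup\Sigma)$, where $\chi(\Sigma)<0$ and each boundary curve is attached along a non-trivial loop.
2. An *abelian floor* $\langle H,t\mid [t,C]=1\rangle$, where the *peg* $C$ is a maximal abelian subgroup of $H$.
3. A *free floor* $H*N$, where $N$ is a limit group.

The *type* of a floor is its kind, together with the homeomorphism type of $\Sigma$ in the first case.

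By Bass–Serre theory, $H$ is malnormal in a surface or free floor. In an abelian floor, the centralizer of $1\ne c\in H$ grows only if $c$ is conjugate into $C$. Suppose $H$ is a limit group. Then abelian and free floors over $H$ are limit groups. So is $H^\Sigma$, if $\Sigma$ is not exceptional and some retraction to $H$ has non-abelian image on $\pi_1\Sigma$ ([Se1], §§5–6).

**Definition 1.2.** A (single ended) *tower* is a chain $F=T_0<\dots<T_n=T$ of abelian floors and non-exceptional surface floors. Each surface floor must have a retraction that does not pinch the surface and has non-abelian image on it. A tower is *marked* by a tuple $\bar x\in T^\ell$.

A homomorphism $h:T\to F$ is *nondegenerate* if it pinches none of the surfaces and kills none of the pegs. In that case $T$ *covers* the tuple $h(\bar x)$.

The *complexity* $c(T)$ has three entries, compared lexicographically:

1. the non-increasing list of the sizes of the surfaces;
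2. the number of abelian floors;
3. the number of conjugacy classes of non-cyclic maximal abelian subgroups.

The trimmed reduced completions of [Se4] are towers in this sense: list their vertex groups one at a time, and their abelian generators one at a time. The complexity is that of definition 1.4 there. We have made the condition on pegs explicit, since killing a peg turns $t$ into a free variable.

**Definition 1.3.** A *closure* $\bar T$ of $T$ is a tower built by the same steps as $T$, with one change. Where $T$ adjoins $t$ along $C$, the closure adjoins $\bar t$ along the maximal abelian subgroup $\bar C\supset C$, and $t$ is identified with an element of $\bar t^{\,d}\bar C$, $d\neq0$.

Two marked towers are *related* if their floors have the same types, up to order, and they have closures that are isomorphic as marked groups. *Classes* of towers refer to the equivalence relation that this generates.

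By induction on the floors, $\bar T$ is obtained from $T$ by amalgamating finite index abelian overgroups to some non-conjugate, non-cyclic maximal abelian subgroups. So $T$ embeds in $\bar T$, and $c(\bar T)=c(T)$. Moreover, a root-closed subgroup that contains $T$ contains $\bar T$.

Related towers thus have equal complexity, and the isomorphism between their closures identifies the marked limit groups $\langle F,\bar x\rangle$. Related towers without abelian floors are themselves isomorphic.

**Definition 1.4.** A *diagram* of $U\subset F^\ell$ is a finite set of marked towers that together cover $U$. Its *complexity* is the non-increasing list of the complexities of its towers. Its *class complexity* is the same list with one entry for each class that occurs. Both are well-ordered lexicographically.

**Theorem 1.5.** *Let $\mathcal D$ and $\mathcal D'$ be diagrams of a set $U\subset F^\ell$.*

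1. *If both have minimal class complexity, then the same classes occur in them. Each of these classes contains a tower of $\mathcal D$ and a tower of $\mathcal D'$ that are related.*
2. *If both have minimal complexity, then they have the same number of towers, and each tower of maximal complexity in one is related to a tower of the other. If related towers of $\mathcal D$ and $\mathcal D'$ cover the same tuples of $U$, then all the towers can be matched in related pairs.*

## §2. Completions of subgroups of an ultrapower

Let $S$ be a limit group, and $\mathcal G$ a non-empty set of homomorphisms $S\to F$.

**Definition 2.1.** A floor $H<G$ inside $S$ is *regular* (for $\mathcal G$) in the following cases.

1. It is a free floor.
2. It is an abelian floor, and $g(t)\in g(C)\neq1$ for all $g\in\mathcal G$.
3. It is a non-exceptional surface floor, with a retraction $r:X_H\cup\Sigma\to X_H$ such that each $g\in\mathcal G$ equals $gr\phi$ on $G$, for some homeomorphism $\phi$ of $\Sigma$ that fixes the boundary. In addition, each $g(\pi_1\Sigma)$ is non-abelian, and either all $g\in\mathcal G$ pinch $\Sigma$ or none does.

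We write $H\preceq K$ if $K$ is built from $H$ by regular floors.

If $H\preceq K$, then each $g\in\mathcal G$ has a *$g$-retraction*, that is, a retraction $\rho:K\to H$ with $g\rho=g$ on $K$. This is immediate for each kind of floor.

**Theorem 2.2** (the shortening theorem; [Se1], §§5, 8; cf. [KM],[BF]). *Let $M\ne F$ be a f.g. subgroup of an ultrapower of $F$ that contains $F$ and is freely indecomposable relative to $F$. There is a finite set $E\subset M\setminus\{1\}$ such that every homomorphism $M\to F$ kills an element of $E$ after precomposition with a modular automorphism of the abelian JSJ splitting of $M$ relative to $F$.*

The modular group is a product $B_1\cdots B_m$ of subgroups. Each $B_j$ is generated by one twist around an edge, or consists of automorphisms of an abelian vertex group that fix the incident edge groups, or is the mapping class group of a QH vertex.

Passing to a finite index subgroup of the modular group only enlarges $E$. The mapping class group of an exceptional surface is virtually generated by twists along disjoint curves. So, after refining the splitting, we may assume that no QH vertex is exceptional.

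**Lemma 2.3.** *Let $\omega$ be an ultrafilter on a set $I$, and let $F\le M\le F^I/\omega$ with $M$ f.g. Represent the inclusion by homomorphisms $\iota_i:M\to F$. There are a limit group $S$, a homomorphism $e:M\to S$, a set $J\in\omega$, and homomorphisms $g_i:S\to F$, $i\in J$, such that $g_ie=\iota_i$ and $F\preceq S$ for $\mathcal G=\{g_i\}$.*

*Proof.* We use induction over proper quotients, and discard $\omega$-null sets of indices freely. The case $M=F$ is trivial. If $M=M_0*N$ with $F\le M_0$ and $N\neq1$, add the free floor $N$ to the group obtained for $M_0$.

Otherwise, theorem 2.2 gives modular automorphisms $\alpha_i$ such that the maps $\iota_i\alpha_i$ send $M$ onto a proper quotient inside the ultrapower. Induction gives $S'$, $e':M\to S'$ and $g_i'$ with $g_i'e'=\iota_i\alpha_i$.

Write $\alpha_i^{-1}$ as a product of elements of $B_1,\dots,B_m$. It suffices to absorb one factor at a time. So, given $\beta_i\in B_j$, we add regular floors to $S'$ and extend $g_i'$ to $g_i$ so that $g_ie=g_i'e'\beta_i$. Modular automorphisms preserve edge groups and QH groups up to conjugacy. Hence $g_i'e'$ is non-trivial on the former and non-abelian on the latter.

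*Twists.* Let $\beta_i$ be the twist by $z^{n_i}$ around an edge. Adjoin $t$ along the centralizer of the image of the edge group. Let $e$ be $e'$ twisted by $t$ around this edge, and put $g_i(t)=g_i'e'(z^{n_i})$.

*An abelian vertex $A$.* Let $a_1,\dots,a_d$ be a basis of a complement to the smallest summand that contains the incident edge groups. Adjoin $t_1,\dots,t_d$ along the centralizer of $e'(A)$. Modify $e'$ by setting $e(a_k)=t_k$, and put $g_i(t_k)=g_i'e'\beta_i(a_k)$.

*A QH vertex $\Sigma$.* Attach $\Sigma$ to $S'$ along $e'|\partial\Sigma$, with retraction $r=e'|\Sigma$. Let $e$ be the identity on $\Sigma$ and $e'$ elsewhere, and put $g_i=g_i'r\beta_i$. After discarding a null set, all or none of the $g_i$ pinch $\Sigma$. ∎

## §3. Maps from one tower to another

Throughout this section, $S$ is a limit group, $\mathcal G$ is as above, and $g_0\in\mathcal G$ is fixed.

**Lemma 3.1.** *Let $\rho$ be a retraction of a limit group onto a subgroup $K$.*

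1. *$K$ is root-closed.*
2. *If $B\le K$ is non-abelian and $sBs^{-1}\le K$, then $s\in K$.*
3. *If $C$ is maximal abelian and $C\cap K\ne1$, then $\rho(C)=C\cap K$. If also $sCs^{-1}\cap K\neq1$, then $s\in KC$.*

*Proof.* If $x^n\in K$, then $\rho(x)^n=x^n$, so $\rho(x)=x$. In (2), $\rho(s)^{-1}s$ centralizes $B$, so it is trivial. In (3), $\rho(C)$ commutes with $C\cap K$, so it lies in $C$. If $1\neq scs^{-1}\in K$ with $c\in C$, then $\rho(s)^{-1}s$ conjugates $c$ to $\rho(c)\in C$, so it lies in $C$. ∎

**Lemma 3.2** (lowering a floor). *Let $K\preceq S_-$, and let $S$ be a floor over $S_-$. Suppose that it is either a surface floor attached along loops in $K$, or a regular abelian floor whose peg $C$ meets $K$ non-trivially. Let $K^+$ be obtained by attaching the same floor to $K$, along $C\cap K$ in the abelian case.*

*Then $K^+\preceq S$, by floors of the same types as those from $K$ to $S_-$. In the abelian case $K^+$ is regular over $K$.*

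*Proof.* Let $K=K_0<\dots<K_n=S_-$ be the given chain, and attach the new floor to each $K_j$ to get $K_j^+$. Then $K_j^+$ arises from $K_{j-1}^+$ as $K_j$ arises from $K_{j-1}$, with retractions extended by the identity.

Only pegs need checking. A peg in $K_{j-1}$ stays maximal abelian in $K_{j-1}^+$, unless the new floor is abelian and this peg is conjugate to $C\cap K_{j-1}$. In that case we may take them equal. The two generators then commute, and can be adjoined in either order.

Finally, $g(C\cap K)=g(C)$ for every $g\in\mathcal G$, by lemma 3.1(3) applied to a $g$-retraction. ∎

**Lemma 3.3.** *Let $u:(P,\partial P)\to(\Theta,\partial\Theta)$ be a map of surfaces, $\chi(\Theta)<0$, that is not homotopic rel $\partial P$ into $\partial\Theta$. Let $g:\pi_1\Theta\to F$, and suppose that $gu_*$ does not pinch $P$.*

*Then $g$ does not pinch $\Theta$, the image of $u_*$ has finite index, and $-\chi(\Theta)\le-\chi(P)$. If equality holds, $u$ is homotopic to a homeomorphism as a map of pairs.*

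*Proof.* A non-pinching map of pairs from $P$ to a non-compact connected surface can be homotoped into the boundary, rel $\partial P$. Indeed, the target deformation retracts to a graph that contains its boundary circles. The preimages of the midpoints of the other edges are simple closed curves killed by the map. So they bound discs and can be removed.

If the image of $u_*$ had infinite index, this would apply to the corresponding cover of $\Theta$, a contradiction. Suppose $g$ killed an essential simple closed curve $\gamma$, which we may take two-sided and interior. Its preimage would consist of curves that bound discs. So $u$ could be homotoped into a component of $\Theta\setminus\gamma$, and again into $\partial\Theta$.

If the index is $d$, comparing ranks gives $-d\chi(\Theta)\le-\chi(P)$. If $\chi(\Theta)=\chi(P)$, then $d=1$ and $u_*$ is an isomorphism, by the Hopf property. A map of pairs between surfaces of negative Euler characteristic that is an isomorphism on $\pi_1$ is homotopic to a homeomorphism (Nielsen; [He], theorem 13.1). ∎

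Call a floor *good* if it is a regular abelian floor, or a non-exceptional surface floor on which every $g\in\mathcal G$ is non-pinching and has non-abelian image. The next lemma is the heart of the proof.

**Lemma 3.4.** *Let $H\preceq S$, and let $f:H^\Sigma\to S$ be the identity on $H$. Suppose that $g_0f$ does not pinch $\Sigma$. Then there is a subgroup $K$ with $f(H^\Sigma)\le K\preceq S$, such that one of the following holds.*

*(a) $f$ is an isomorphism onto $K$, and makes $K$ a good floor over $H$.*

*(b) $K$ is built from $H$ by regular good floors, each abelian or with a surface smaller than $\Sigma$.*

*The floors from $H$ to $K$ and from $K$ to $S$ have, together, the same types as the given floors from $H$ to $S$.*

*Proof.* We use induction on the number of floors from $H$ to $S$. If there are none, take $K=H$.

Let $S_-<S$ be the last floor, and $r:S\to S_-$ a $g_0$-retraction. For a surface floor we take $r$ to be the retraction of definition 2.1, with the homeomorphism for $g_0$ absorbed in it. For an abelian floor we multiply $t$ by an element of $C$ so that $r(t)=1$. Put $f_-=rf$. Since $g_0f_-=g_0f$, induction gives a subgroup $K_-\preceq S_-$ for $f_-$. It is a retract of $S_-$.

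A complex $X$ for $S$ is obtained from a complex $X_-$ for $S_-$ by adding a surface $\Theta$, or a cylinder $X_C\times[0,1]$, or an edge that leads to the free factor. Realize $f$ by a map $Y=X_H\cup\Sigma\to X$ that sends $X_H$ into $X_-$. Make it transverse to $\partial\Theta$, to $X_C\times\{\frac12\}$, or to the midpoint of the edge, so that the preimage $\Gamma\subset\Sigma$ has the fewest curves.

No curve of $\Gamma$ bounds a disc, so none is killed by $g_0f$. If $\Gamma$ is empty, as it must be for a free floor, then $f=f_-$ and we take $K=K_-$. Three cases remain.

*Case 1: the last floor is a surface $\Theta$ that is not smaller than $\Sigma$.* By the minimality of $\Gamma$, lemma 3.3 applies to each component $P$ of $f^{-1}(\Theta)$. So $\Theta$ is a good floor, and
$$-\chi(\Theta)\le-\chi(P)\le-\chi(\Sigma).$$
Both are equalities here. Hence $P$ is unique, and we may assume that $f|P$ is a homeomorphism. The complement of $P$ consists of annuli and Möbius bands. Any of them other than a collar of $\partial\Sigma$ would make the genus of $\Theta$ smaller than that of $\Sigma$.

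So there are only collars, and $f$ identifies the last floor with $\Sigma$, attached along loops in $H$. Lemma 3.2 gives $f(H^\Sigma)\preceq S$, and (a) holds.

*Case 2: the last floor is a surface $\Theta$ smaller than $\Sigma$.* As before, $\Theta$ is good, and $f_*\pi_1P$ has finite index in $\pi_1\Theta$ for each component $P$ of $f^{-1}(\Theta)$.

Let $\tilde X\to X_-$ be the cover corresponding to $K_-$, and let $\tilde f_-:Y\to\tilde X$ be the lift of $rf$. By lemma 3.1(1), for each $P$ there is a lift $\tilde r$ of $r|\Theta$ with $\tilde f_-=\tilde rf$ on $P$. By lemma 3.1(2), $\tilde r$ is the same for all $P$. Attach $\Theta$ to $\tilde X$ along $\tilde r|\partial\Theta$. Then $f$ lifts to $\tilde X\cup\Theta$. So its image lies in $K^+=\pi_1(\tilde X\cup\Theta)$, a regular good floor over $K_-$. By lemma 3.2, $K^+\preceq S$. If $K_-$ satisfies (b), so does $K=K^+$.

Suppose $K_-$ satisfies (a), and identify it with $H^\Sigma$ by $f_-$. Each $\pi_1P$ is a non-abelian vertex group of the cyclic splitting of $H^\Sigma$ along $\Gamma$. The group $\tilde r_*\pi_1\Theta$ contains it with finite index, so fixes the same vertex, and hence equals it. Therefore $P$ is unique, and $-\chi(\Theta)\ge-\chi(P)$. By lemma 3.3 we may assume that $f|P$ is a homeomorphism.

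Thus $K^+$ is the fundamental group of $Y$ with a second copy $P'$ of $P$ attached along $\partial P$. The retraction folds $P'$ onto $P$, and $f$ is the inclusion of $(Y\setminus P)\cup P'$.

Now *exchange* $P$ and $P'$. This exhibits $K^+$ as a floor over $f(H^\Sigma)$, with surface $P$. For each $g\in\mathcal G$, the maps $g|P$ and $g|P'$ differ by a homeomorphism that fixes the boundary. So the new floor is regular, and $gf$ differs from $gf_-$ by a homeomorphism of $\Sigma$. Hence $K=f(H^\Sigma)$ satisfies (a).

*Case 3: the last floor is abelian.* Here $f$ is obtained by twisting $f_-$ along each $\gamma\in\Gamma$ by $t_\gamma^{\pm1}$, where $t_\gamma$ is the $S_-$-conjugate of $t$ that commutes with $f_-(\gamma)\neq 1$. Since $f_-(\gamma)\in K_-$, after conjugating $C$ and $t$ we have $C_0=C\cap K_-\ne1$.

By lemma 3.1(3), every $t_\gamma$ is a $K_-$-conjugate of $t$, however $\gamma$ is joined to the base point. So the image of $f$ lies in $K^+=\langle K_-,t\rangle$. By lemma 3.2, $K^+$ is regular over $K_-$, and $K^+\preceq S$. If $K_-$ satisfies (b), so does $K=K^+$.

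Suppose $K_-$ satisfies (a), and identify it with $H^\Sigma$. The curves of $\Gamma$ have conjugate centralizers. So they are all peripheral, or all parallel to one non-peripheral curve. Split $H^\Sigma$ along one curve from each parallelism class. The centralizer of each of these curves lies in an adjacent vertex group, so $K^+$ inherits the splitting.

Then $f$ is the restriction of an automorphism $\sigma$ of $K^+$, a product of *twists* of this splitting by powers of the $t_\gamma$. As $\sigma$ acts on $C_0\times\langle t\rangle$ by conjugation, $K^+$ is a regular abelian floor over $\sigma(K_-)=f(H^\Sigma)$.

A twist along a peripheral curve, or along the boundary of a Möbius band, changes the map on $\pi_1\Sigma$ by at most a conjugation. For any other curve $\gamma$ the centralizer is $\langle\gamma\rangle$, so $g(t_\gamma)$ is a power of $g(\gamma)$ for each $g\in\mathcal G$. Thus on $\pi_1\Sigma$ the maps $gf$ and $gf_-$ differ by a conjugation and a power of a Dehn twist. Hence $K=f(H^\Sigma)$ satisfies (a).

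None of these steps changes the list of types of floors. ∎

**Proposition 3.5.** *Let $F\preceq S$, let $T$ be a tower, and let $f:T\to S$ be such that $g_0f$ is nondegenerate. There is a tower $R$ with $f(T)\le R\preceq S$, on which every $g\in\mathcal G$ is nondegenerate, such that either*

1. *$c(R)<c(T)$, or*
2. *$f$ is injective and $R$ is a closure of $f(T)$.*

*The floors of $R$ and the floors from $R$ to $S$ have, together, the same types as the floors of $S$. Moreover, $F\preceq R$ for the family $\{g_0\}$.*

*Proof.* Starting from $R_0=F$, we construct $R_j$ with $f(T_j)\le R_j\preceq S$, adding only good floors. Put $H=R_{j-1}$.

Suppose $T_j$ is a surface floor. Attach its surface $\Sigma$ to $H$ along the images of its attaching loops. Then $f$ defines a map $H^\Sigma\to S$. Let $R_j$ be the subgroup $K$ of lemma 3.4.

Suppose $T_j$ is an abelian floor with generator $t$. Let $C$ be the maximal abelian subgroup of $H$ that contains the non-trivial image of its peg. By lemma 3.2, lower to $H$ all the floors that enlarge the centralizer of $C$. This gives
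$$H\preceq H*_C(C\times\mathbb Z^m)\preceq S,\qquad f(t)\in C\times\mathbb Z^m .$$
Every basis of $\mathbb Z^m$ gives regular floors, since $g(\mathbb Z^m)\le g(C)$ for all $g\in\mathcal G$. If $f(t)\in C$, put $R_j=H$. Otherwise choose a basis whose first element $\bar t$ satisfies $f(t)\in\bar t^{\,d}C$, and put $R_j=\langle H,\bar t\rangle$.

Let $R$ be the last of these groups. Each of its floors has a $g_0$-retraction, either by regularity or by restricting one from $S$. Since the floors are good, $R$ is a tower, it is regular for $\{g_0\}$, and every $g\in\mathcal G$ is nondegenerate on it.

Each surface of $T$ has been kept, or replaced by smaller surfaces and abelian floors. Each abelian floor has been kept or dropped. If some floor was not kept, then $c(R)<c(T)$. Otherwise $R$ is a closure of $T$, and $f$ is its natural embedding. ∎

## §4. The uniqueness of a minimal diagram

Let $\omega$ be an ultrafilter on $U$, and put $\Omega=F^U/\omega$. A marked tower $T$ *covers* $\omega$ if it covers almost every $u\in U$. Choosing nondegenerate maps $h_u$ with $h_u(\bar x)=u$ then gives a homomorphism $h:T\to\Omega$. We say that $T$ is *minimal at* $\omega$ if it covers $\omega$ and no tower of smaller complexity does.

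**Theorem 4.1.** *If $T$ and $T'$ are minimal at $\omega$, then they are related, and $h:T\to\Omega$ is injective.*

*Proof.* Apply lemma 2.3 to $M=\langle h(T),h'(T')\rangle$, and put $f=eh$ and $f'=eh'$. The two markings have the same image $\bar s$ in $S$. After shrinking $J$, we have $g_uf=h_u$, $g_uf'=h'_u$ and $g_u(\bar s)=u$ for all $u\in J$. Fix $g_0\in\mathcal G$. Any tower that proposition 3.5 produces in $S$ and that contains $\bar s$ covers $J$, and so covers $\omega$. We apply the proposition three times.

First apply it to $f$. By minimality, $f$ is injective, and we get a closure $R\preceq S$ of $f(T)$. In particular $h$ is injective. Let $\rho:S\to R$ be a $g_0$-retraction, and put $\nu=\rho f':T'\to R$. Then $\nu$ preserves the marking, and $g_0\nu=g_0f'$ is nondegenerate.

Next apply it to $\nu$ as a map into $S$. By minimality, $\nu$ is injective, and we get a closure $R'\preceq S$ of $\nu(T')$.

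Finally apply it to $\nu$ as a map into $R$, with the family $\{g_0\}$. We get a tower $R''\preceq R$ that contains $\nu(T')$. It is a retract of $S$, so it is root-closed and contains $R'$.

Let $\beta$ denote $\dim H_1(\,\cdot\,;\mathbb Z/2)$. An abelian floor increases $\beta$ by $1$, and a surface floor with a retraction increases it by $\dim H_1(\Sigma,\partial\Sigma;\mathbb Z/2)=1-\chi(\Sigma)$. So the complexity of a tower determines $\beta$, and $\beta(R')=\beta(R)$. Since $R'$ is a retract of $R''$,
$$\beta(R)=\beta(R')\le\beta(R'')\le\beta(R).$$
Hence there are no floors between $R''$ and $R$. So $R''$ is a second tower structure on the group $R$, with floors of the same types. Then $c(R'')=c(T')$, and by the proposition $R''$ is a closure of $\nu(T')$. Thus $T$ and $T'$ are related. ∎

The proof shows how $R''$ is obtained from $R$: by lowering floors, changing bases of abelian groups, and the exchanges and twists of lemma 3.4. After these moves, the two closures agree floor by floor, and their QH vertex groups coincide.

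*Proof of theorem 1.5.* (1) Let $\kappa$ be a class of maximal complexity $c$ in $\mathcal D$. Let $V$ be the set of tuples of $U$ that are not covered by the towers of $\mathcal D$ outside $\kappa$.

Finitely many towers of complexity less than $c$ cannot cover $V$, since they could replace $\kappa$. So there is an ultrafilter $\omega$ containing $V$ that is covered by no tower of complexity less than $c$. It is covered by some $T\in\mathcal D\cap\kappa$, and by some $T'\in\mathcal D'$. The two diagrams have the same class complexity, so $c(T')\le c$. Hence $T$ and $T'$ are minimal at $\omega$, and they are related by theorem 4.1.

Remove the towers of $\kappa$ from both diagrams, and remove from $U$ every tuple that one of them covers. What remains are two diagrams of the smaller set. They are minimal, since a better diagram, together with the removed towers, would be a better diagram of $U$. Induction completes the proof.

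(2) The two lists of complexities agree, so the numbers of towers agree. Repeat the argument with a single tower $T$ of maximal complexity in place of $\kappa$. It gives a related tower $T'\in\mathcal D'$. If $T$ and $T'$ cover the same tuples of $U$, remove both towers and these tuples, and continue by induction. ∎

## §5. The two corrections are necessary

Let $F=\langle a,b\rangle$. Call $W\subset F$ *thin* if only countably many infinite reduced words have all their prefixes among the subwords of elements of $W^{\pm1}$.

**Lemma 5.1.** *If $T$ has only abelian floors and $w\in T$, then the values of $w$ under nondegenerate homomorphisms form a thin set.*

*Proof.* Finite unions of thin sets are thin. So are products, since a subword of a reduced product is a concatenation of subwords of the factors.

By induction it remains to show that the elements commuting with non-trivial elements of a thin set $W$ form a thin set. They have the form $vz^mv^{-1}$, with $v$ and $z$ subwords of elements of $W$, and $z$ cyclically reduced. An infinite word whose prefixes occur in powers of such words $z$ is either periodic, or has all its prefixes in the words $z^{\pm2}$. ∎

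**Example 5.2.** Let
$$T=\langle F,x,y,t,s\mid [x,y]=[a,b],\ [t,x]=[s,y]=1\rangle ,$$
marked by $(x,y,t,s)$, and let $U$ be the set of all solutions of these equations in $F$. By Nielsen's theorem, the pair $(x,y)$ in any solution is a basis of $F$.

The group $T$ has two tower structures. In the first, we attach the punctured torus $\langle x,y\rangle$, and then $t$ and $s$ on a single level. In the second, we put $y'=yt$, so that $[x,y']=[a,b]$. We attach the torus $\langle x,y'\rangle$, then $t$ along $x$, and then $s$ along $y't^{-1}$. This last peg is hyperbolic in the splitting of the preceding level, so it cannot be pushed down.

Each structure covers $U$, and has its test sequences ([Se2], §1) in $U$. There is nothing to collapse or trim, since the marking generates $T$ over $F$.

Both diagrams have minimal complexity. Indeed, the values of $x$ do not form a thin set, since their subwords include the prefixes of all Sturmian words. So there is an ultrafilter $\omega$ on the tuples $(x,y,x^{|x|},y^{|x|})$ for which $x$ avoids every thin set. A tower that is minimal at $\omega$ has a surface floor, by lemma 5.1. It embeds in $\Omega$, so it contains the two copies $\langle x,t\rangle$ and $\langle y,s\rangle$ of $\mathbb Z^2$, whose centralizers are not conjugate. Hence its complexity is at least $c(T)$.

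So both diagrams satisfy all the hypotheses of theorem 1.16 of [Se4], including definition 1.15 there. But they have different numbers of levels. Moreover, in the first structure both abelian vertex groups meet the QH group. In the second, $\langle y,s\rangle$ meets no conjugate of it, as one sees in $H_1(T)$. So no isomorphism matches the vertex groups, even if the marking is ignored.

Closures are needed too. The tuples $(x,y,x^{2n},y^m)$ are covered by the first tower, and by the second tower marked by $(x,y,t^2,s)$. Both are minimal, by the same argument, and both are trimmed, since $t=y^{-1}y'$. Only the first is generated by $F$ and its marking.

**Example 5.3.** Let $\Sigma$ be the four-holed sphere, $\pi_1\Sigma=\langle q_1,\dots,q_4\mid q_1q_2q_3q_4\rangle$. Define $r$ by
$$(q_1,q_2,q_3,q_4)\mapsto(a,\ a^{-1}b^2,\ b^{-1}ab^{-1},\ ba^{-1}b^{-1}).$$
Its image has index $2$ and rank $3$, so $r$ is injective. Let $H=F^\Sigma$ be attached along $r$, with retraction $r$. Put $\gamma=q_1q_2$, so that $r(\gamma)=b^2$, and let $T=\langle H,t\mid[t,\gamma]=1\rangle$, marked by a generating set. Let $T^*$ be the same marked group, with its floors moved by the twist along $\gamma$ by $t$.

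Let $h_m$ send $t$ to $b$, and restrict on $H$ to the twist of $r$ along $\gamma$ by $b^m$. Then $h_0$ is injective on $\pi_1\Sigma$, while $h_{-1}$ kills $q_2q_3$. Changing $m$ by $2$ is a Dehn twist, so $h_m$ pinches $\Sigma$ exactly when $m$ is odd. Thus $T$ covers $h_0$ but not $h_1$, and $T^*$ covers $h_1$ but not $h_0$.

Let $U_0$ consist of the maps $h$ with $h|H=r\phi$ for a mapping class $\phi$, and $h(t)\in\langle h(\gamma)\rangle$. Put $U=U_0\cup\{h_0,h_1\}$, and regard a single tuple as a tower with no floors. Then $\{T,h_1\}$ and $\{T^*,h_0\}$ are diagrams of $U$, and $h_0$ and $h_1$ are not related. We show that both diagrams have minimal complexity.

The curves $\phi(\gamma)$ accumulate on uncountably many geodesics, so their images under $r$ do not form a thin set. Take an ultrafilter $\omega$ on $U_0$ for which $h(\gamma)$ avoids every thin set and $h(t)=h(\gamma)^{|h(\gamma)|}$. Let $R$ be the closure of a minimal tower at $\omega$, as in the proof of theorem 4.1. It is itself minimal, so it embeds in $\Omega$. Hence it receives a map from $T$ and contains $\mathbb Z^2$.

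Suppose all the surfaces of $R$ were punctured tori, and apply lemma 3.4 to $H\to R$. Cases 1 and 2 never occur, because a planar surface group is generated by boundary curves, and these die in the homology of a punctured torus. So $H$ maps into a tower with only abelian floors, contrary to lemma 5.1. Hence $c(R)\ge c(T)$.

A better diagram would therefore be a single tower $T'$ related to $T$. Then $T\le T'\le\bar T$ for a closure $\bar T$ of $T$. The peg of $T'$ is not conjugate into $F$, so its surface floor comes first. By case 3 of lemma 3.4, this floor is $H$ twisted along $\gamma$ by an element $z$ that has a power in $\langle\gamma,t\rangle$. Since $\gamma$ does not separate the complex of $H$, the twist multiplies a stable letter by $z$, and so $z\in T'$.

The maps $h_0$ and $h_1$ agree on $\langle\gamma,t\rangle$. So their extensions to $T'$ send $z$ to the same power $b^e$. On the surface of $T'$ they act as $h_e$ and $h_{e+1}$, and one of these pinches. Hence $T'$ does not cover $U$, and both diagrams are minimal.

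## References

[BF] M. Bestvina and M. Feighn, *Notes on Sela's work: limit groups and Makanin–Razborov diagrams*, arXiv:0809.0467.

[He] J. Hempel, *3-Manifolds*, Ann. of Math. Studies 86, Princeton, 1976.

[KM] O. Kharlampovich and A. Myasnikov, *Irreducible affine varieties over a free group I, II*, J. Algebra 200 (1998).

[Ma] G. S. Makanin, *Equations in a free group*, Math. USSR Izvestiya 21 (1983).

[Pe] C. Perin, *Elementary embeddings in torsion-free hyperbolic groups*, Ann. Sci. Éc. Norm. Supér. 44 (2011).

[Ra] A. A. Razborov, *On systems of equations in a free group*, Math. USSR Izvestiya 25 (1985), 115–162.

[Se1] Z. Sela, *Diophantine geometry over groups I: Makanin–Razborov diagrams*, Publ. Math. IHÉS 93 (2001), 31–105.

[Se2] Z. Sela, *Diophantine geometry over groups II: Completions, closures and formal solutions*, Israel J. Math. 134 (2003), 173–254.

[Se3] Z. Sela, *Diophantine geometry over groups IV: An iterative procedure for validation of a sentence*, Israel J. Math. 143 (2004), 1–130.

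[Se4] Z. Sela, *A canonical Makanin–Razborov diagram and a pseudo topology for sets of tuples in free groups, semigroups, associative algebras and Lie algebras I*, arXiv:2505.22755.

[Se5] Z. Sela, *Word equations: pairs and their Makanin–Razborov diagrams*, arXiv:1607.05431.
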